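\documentclass{article}
\usepackage[numbers,square]{natbib}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\essinf}{\mathop{\mathrm{essinf}}\nolimits}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{An Elementary Proof of the Ergodicity and Mixing Criteria for Max--Infinitely Divisible Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kabluchko and Schlather characterized ergodicity and mixing of stationary max--infinitely divisible processes in terms of bivariate distributions. We derive their criteria directly from the definition of max--infinite divisibility, without exponent measures, Poisson processes or association.
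\end{abstract}

\section{Introduction and statement of results}\label{sec:intro}
For several families of stationary processes, ergodicity and mixing can be read off from the two--dimensional distributions. The Gaussian case goes back to \citet{maruyama49}. Infinitely divisible processes were treated by \citet{maruyama70} and by \citet{rosinski_zak96,rosinski_zak97}; for an approach through Poisson suspensions, see~\cite{roy07,avraham_roy26}. When sums are replaced by maxima, the corresponding results are due to \citet{stoev08} for mixing of max--stable processes, and to \citet{ks10} for ergodicity and mixing of all \textit{max--infinitely divisible} (max--i.d.)\ processes.

This note gives a simpler proof of the two main theorems of~\cite{ks10}. A real--valued process $X=\{X(t),t\in\Z\}$ is max--i.d.\ if it has an \textit{$n$-th root} for each $n\in\N$. By this we mean a process such that the pointwise maximum of $n$ independent copies of it has the law of $X$. For a stationary process $X$, put $l=\essinf X(0)\in[-\infty,\infty)$. The dependence function introduced in~\cite{ks10} is
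\begin{equation}\label{eq:tau}
\tau_a(t)=\log\frac{\P[X(0)\leq a,\,X(t)\leq a]}{\P[X(0)\leq a]^2},\qquad a>l,\ t\in\Z.
\end{equation}

\begin{theorem}[Kabluchko and Schlather]\label{theo:mix}
For a stationary max--i.d.\ process $X$, each of the following properties implies the other two:
\begin{enumerate}
\item\label{m1} mixing;
\item\label{m2} mixing of all orders;
\item\label{m3} $\tau_a(t)\to0$ as $t\to\infty$, for all $a>l$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kabluchko and Schlather]\label{theo:erg}
For a stationary max--i.d.\ process $X$, each of the following properties implies the other two:
\begin{enumerate}
\item\label{e1} ergodicity;
\item\label{e2} weak mixing;
\item\label{e3} $\frac1N\sum_{t=1}^N\tau_a(t)\to0$ as $N\to\infty$, for all $a>l$.
\end{enumerate}
\end{theorem}

The earlier approaches known to us rest on the structure theory of max--i.d.\ laws. The proof in~\cite{ks10} starts from the existence of exponent measures~\cite{balkema_resnick77,resnick_book} and their compatibility with projections. It identifies $\tau_a(t)$ with the mass of a quadrant, derives a two--sided multiplicative estimate for joint probabilities, and uses a further lemma to remove the exponential from Ces\`aro means. Alternatively, one can combine the association of max--i.d.\ vectors~\cite[Chapter~5]{resnick_book} with the inequalities of \citet{lebowitz72} and \citet{newman84}. \citet{dombry_eyiminko12} bound the stronger $\beta$--mixing coefficients by means of a Poisson representation, a coupling and Palm calculus. For $\{0,1\}$--valued processes built from a Poisson process of sets, a direct argument for ergodicity appears in~\cite[Section~7]{fgs24}.

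Our proof needs no structure theory. Passing from the $n$-th root to $X$ multiplies the covariance of two lower orthants by at most $n$ in absolute value, because $|u^n-v^n|\leq n|u-v|$ on $[0,1]$. The root rarely exceeds a given level, so a union bound is enough to estimate its covariances. The result is linear in $\tau_a$, and therefore passes to ordinary and Ces\`aro limits alike.

Section~\ref{sec:proof} contains the complete proof, which also covers continuous time (Remark~\ref{rem:cont}). Section~\ref{sec:examples} gives two illustrations that the proof does not use.

\section{Proof of Theorem~\ref{theo:mix} and Theorem~\ref{theo:erg}}\label{sec:proof}
\subsection{Notation}\label{sec:notation}
Let $P$ and $P_n$ be the laws on $\R^\Z$ of $X$ and of an $n$-th root of $X$. For measurable $A,B\subset\R^\Z$, put $B_t=\{x:x(\cdot+t)\in B\}$ and $c_t=P(A\cap B_t)-P(A)P(B)$. Ergodicity, weak mixing and mixing mean, respectively, that
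$$
\frac1N\sum_{t=1}^N c_t\to0,\qquad \frac1N\sum_{t=1}^N|c_t|\to0,\qquad c_N\to0
$$
as $N\to\infty$, for all $A,B$; see~\cite{cfs82}. Mixing of all orders means that for all $r\in\N$ and all measurable $A^{(0)},\ldots,A^{(r)}$,
\begin{equation}\label{eq:multiple}
P\bigl(A^{(0)}_{t_0}\cap\ldots\cap A^{(r)}_{t_r}\bigr)\to\prod_{j=0}^rP(A^{(j)})
\quad\text{as }\min_{1\leq j\leq r}(t_j-t_{j-1})\to\infty.
\end{equation}

Given a finite set $S\subset\Z$ and $a>l$, an \textit{$(S,a)$--orthant} is a set
$$
A=\{x: x(s)\leq y_s\text{ for all }s\in S\},\qquad\text{where } y_s\in[a,\infty].
$$
Any finitely many orthants can be written with the same $S$ and $a$, and their intersection is an orthant. A maximum of $n$ paths lies in an orthant exactly when all $n$ paths do. Hence
\begin{equation}\label{eq:root}
P(A)=P_n(A)^n\quad\text{for every orthant }A.
\end{equation}
This is our only use of max--infinite divisibility.

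As usual, it suffices to verify weak mixing and~\eqref{eq:multiple} on orthants. Indeed, since $X(t)\geq l$ a.s., the orthants generate the product $\sigma$--algebra up to $P$--null sets. By the $\pi$--$\lambda$ theorem, their indicators span a dense subspace of $L^1(P)$. The difference of the two sides of~\eqref{eq:multiple}, of which $c_t$ is a special case, is a linear functional of each indicator, with norm at most $2$ on $L^1(P)$ for all choices of the times. So the orthants can be replaced, one at a time, by arbitrary measurable sets.

Finally, for fixed $a>l$ we write $p=\P[X(0)\leq a]>0$ and $q_t=\P[X(0)\leq a,X(t)\leq a]$, so that $\tau_a(t)=\log q_t-2\log p$.

\subsection{Basic lemma}
\begin{lemma}\label{lem:cov}
Let $a>l$. Then $\tau_a\geq0$, and for every $(S,a)$--orthant $A$ and every $(T,a)$--orthant $B$,
\begin{equation}\label{eq:cov}
|P(A\cap B)-P(A)P(B)|\leq\sum_{s\in S}\sum_{t\in T}\tau_a(t-s).
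\end{equation}
\end{lemma}

\begin{remark}
The plan of testing on orthants and bounding by a sum over pairs of times comes from~\cite{ks10}, and bounds of this shape go back to~\cite{lebowitz72}. Inequality~\eqref{eq:cov} could also be deduced from the basic lemma of~\cite{ks10}; our contribution is the direct proof below. The limit $n(z^{1/n}-1)\to\log z$ also underlies the construction of exponent measures in~\cite{balkema_resnick77}, but here it is needed only for the numbers $p$ and $q_t$. Reduction to pairs of exceedances is a classical device in extreme value theory, see~\cite{berman61} and~\cite[Chapter~5]{resnick_book}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
Let $E_t=\{x:x(t)>a\}$. By~\eqref{eq:root}, we have $P_n(E_t)=1-p^{1/n}$ and $P_n(E_s\cap E_t)=1-2p^{1/n}+q_{t-s}^{1/n}$. Since $n(z^{1/n}-1)\to\log z$ for $z\in[0,1]$ (with $\log0=-\infty$), as $n\to\infty$ we get
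\begin{equation}\label{eq:limits}
nP_n(E_s\cap E_t)\to\tau_a(t-s),\qquad nP_n(E_s)P_n(E_t)\to0.
\end{equation}
In particular, $\tau_a\geq0$. Next,
\begin{align*}
|P(A\cap B)-P(A)P(B)|
&\leq n\,|P_n(A\cap B)-P_n(A)P_n(B)|\\
&=n\,|P_n(A^c\cap B^c)-P_n(A^c)P_n(B^c)|\\
&\leq\sum_{s\in S}\sum_{t\in T}\bigl(nP_n(E_s\cap E_t)+nP_n(E_s)P_n(E_t)\bigr).
\end{align*}
The first step uses~\eqref{eq:root} and $|u^n-v^n|\leq n|u-v|$ for $u,v\in[0,1]$. The second holds because two events have the same covariance as their complements. The third uses $A^c\subset\bigcup_{s\in S}E_s$ and $B^c\subset\bigcup_{t\in T}E_t$. Now let $n\to\infty$ and apply~\eqref{eq:limits}.
\end{proof}

\subsection{Proofs}
In both theorems, the implication $2\Rightarrow1$ is immediate from the definitions. For $1\Rightarrow3$, note that Lemma~\ref{lem:cov} and $\log z\leq z-1$ give
$$
0\leq\tau_a(t)\leq(q_t-p^2)/p^2.
$$
Here $q_t-p^2$ equals $c_t$ for $A=B=\{x:x(0)\leq a\}$. It tends to $0$ if $X$ is mixing, and its Ces\`aro means tend to $0$ if $X$ is ergodic. Only $3\Rightarrow2$ remains.

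\begin{proof}[Proof of Theorem~\ref{theo:mix}, \ref{m3}$\Rightarrow$\ref{m2}]
Let $A^{(0)},\ldots,A^{(r)}$ be $(S,a)$--orthants and put $C_j=A^{(0)}_{t_0}\cap\ldots\cap A^{(j)}_{t_j}$. For $1\leq j\leq r$, Lemma~\ref{lem:cov} applied to the orthants $C_{j-1}$ and $A^{(j)}_{t_j}$ gives
$$
\bigl|P(C_j)-P(C_{j-1})P(A^{(j)})\bigr|\leq\sum_{i=0}^{j-1}\sum_{s,s'\in S}\tau_a(t_j-t_i+s'-s).
$$
The right--hand side tends to $0$ when all gaps between consecutive times tend to infinity. Taking $j=1,\ldots,r$ in turn yields~\eqref{eq:multiple}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:erg}, \ref{e3}$\Rightarrow$\ref{e2}]
For $(S,a)$--orthants $A$ and $B$, Lemma~\ref{lem:cov} gives
$$
|c_t|\leq\sum_{s,s'\in S}\tau_a(t+s'-s).
$$
This is a finite sum of shifts of $\tau_a$, so its Ces\`aro means tend to $0$.
\end{proof}

\begin{remark}\label{rem:cont}
As in~\cite{ks10}, both theorems extend to stochastically continuous processes indexed by $\R$. In that case the shifts act continuously on $L^1(P)$, as one checks on the dense set of bounded continuous functions of finitely many coordinates. Thus $c_t$ and $\tau_a(t)$ are continuous in $t$, and the proof applies with $\frac1N\int_0^N dt$ in place of $\frac1N\sum_{t=1}^N$.
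\end{remark}

\section{Examples}\label{sec:examples}
\subsection{Max--stable processes}
Let $X$ be stationary and max--stable, with $\P[X(0)\leq a]=e^{-1/a}$ for $a>0$. Its $n$-th root is simply $X/n$. We have $q_t=e^{-\theta(t)/a}$, where $\theta(t)\in[1,2]$ is the extremal coefficient of $(X(0),X(t))$, and so $\tau_a(t)=(2-\theta(t))/a$. We recover the facts that mixing is equivalent to $\theta(t)\to2$, see~\cite{stoev08}, and ergodicity to $\frac1N\sum_{t=1}^N\theta(t)\to2$, see~\cite{ks10}.

\subsection{Processes with a root of a fixed order}
Lemma~\ref{lem:cov} uses roots of arbitrarily high order. No fixed order would suffice.

\begin{proposition}
For every $m\in\N$ there is a stationary, non--ergodic process which has an $m$-th root and satisfies $\tau_a(t)=0$ for all $a>l$ and $t\neq0$.
\end{proposition}
\begin{proof}
We use a classical pairwise independent sequence, cf.~\cite{joffe71}. Let $U,V$ be independent and uniform on $[0,1)$, and let $Y(t)$ be the fractional part of $U+tV$. Since $(Y(1),V)$ has the law of $(U,V)$, the process $Y$ is stationary. For $t\neq0$, the variable $Y(t)$ is uniform given $U$, and hence independent of $Y(0)$. The maximum $X$ of $m$ independent copies of $Y$ is therefore stationary, with $\tau_a(t)=0$ for $t\neq0$.

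Consider the shift--invariant event that no two consecutive values of $X$ are both below $1/3$. It occurs whenever the first copy of $V$ lies in $[1/3,2/3]$, so its probability is at least $1/3$. Its complement has probability at least $\P[X(0)<1/3,X(1)<1/3]=9^{-m}$. Thus $X$ is not ergodic.
\end{proof}

\end{document}
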